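\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\w}{\omega}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\DeclareMathOperator{\dist}{dist}

\title{Nonexclusive Competition without Market Breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sellers post menus of nonexclusive contracts for a buyer whose private type
determines both her demand and the cost of serving her. If there are two types,
or if tariffs are convex, the market is known to break down: in any
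pure-strategy equilibrium, at most one type buys and profits are zero. We show
that this conclusion fails with many types and unrestricted menus. For any
number of competing sellers, there is an open set of economies with an
equilibrium in which every type buys and every seller earns a positive profit.
Moreover, every implementable allocation of a linear-quadratic economy becomes
an equilibrium outcome once we add high types with arbitrarily small
probability. The equilibria are sustained by latent contracts and by the way
the buyer resolves her indifference.
\end{abstract}

\section{Introduction}

When a buyer can trade with several sellers at once, no seller controls her
total purchases. A household can hold annuities from several insurers, and a
trader can fill an order against the quotes of several market makers. If the
buyers who want the most are also the most expensive to serve, then screening is
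difficult. A contract designed for a cheap buyer can be picked up by an
expensive buyer and topped up elsewhere.

Two theorems suggest that such markets cannot function when there are finitely
many types. \citet{AMS14} allow arbitrary menus but only two types.
\citet{AMS19} allow any finite number of types but consider only equilibria in
convex tariffs. Both find that in every pure-strategy equilibrium, at most one
type buys and sellers earn zero profit. These theorems leave open the general
case. With more than two types and unrestricted menus, must the market still
break down?

We show that the answer is no. In our model, $n\ge2$ sellers simultaneously post
compact menus of quantity--payment pairs, and the buyer selects one pair from
each menu. Her utility is smooth, strictly concave, and satisfies strict single
crossing. Each seller has a constant unit cost, which is strictly increasing in
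the buyer's type. For every $n$, we construct an open set of economies with a
pure-strategy equilibrium in which all types buy distinct positive quantities
and all sellers earn positive profits (Corollary~\ref{cor:open}).

Our main result goes further. Take any linear-quadratic economy and any
allocation that is incentive compatible and individually rational.
Theorem~\ref{thm:main} says that this allocation becomes an equilibrium outcome
if we add a fixed number of high types, with arbitrarily small total
probability, and modify utility at quantities far above those that the original
types trade. In particular, a type distribution that is arbitrarily close to the
original one can support efficient trade by the original types.

The added types play two roles. The \emph{anchors} give each seller something to
lose. Each seller has a contract that a cheap anchor buys and an expensive
anchor declines, although both are indifferent. Given the rivals' offers, the
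two anchors look alike to this seller. If the seller deviates, the expensive
anchor buys too. The \emph{sentinels} prevent the seller from escaping this
punishment by offering new quantities. They pay substantial fees in equilibrium,
but they can avoid these fees by combining a new quantity with a latent contract
of a rival. A seller can gain by competing harder for the sentinels' fees, but
we make this gain smaller than what the seller loses on the anchors.

The scope of the result should be clear. We use perfect Bayesian equilibrium, as
do the two breakdown theorems, and the buyer's tie-breaking after a deviation is
essential to our construction. The number of added types is large, and although
these types are rare, their trades are large. We do not characterize the
equilibria of an arbitrary fixed economy.

We review the literature in Section~\ref{sec:lit} and set up the game in
Section~\ref{sec:model}. Section~\ref{sec:warmup} illustrates the anchors with
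two types. Section~\ref{sec:main} states the results and outlines the argument,
and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app} contains the
proofs, which do not rely on any earlier result.

\subsection{Related literature}\label{sec:lit}

To our knowledge, this paper gives the first pure-strategy equilibrium of this
game, with finitely many types and smooth, strictly concave utility, in which
several types buy under strict adverse selection. The closest papers are
\citet{AMS14,AMS19}; see \citet{AMS26} for a survey. \citet{AM09} also find, in
an insurance model, that low risks go uninsured.

Trade by several types has been obtained in other environments. With a continuum
of types, \citet{BMR00,BMR13} and \citet{BB13} give conditions for an
equilibrium in convex tariffs with positive profits. \citet{AMS11} recover
Akerlof's outcome when preferences are linear and there is a capacity
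constraint. The allocation of \citet{J78}, \citet{H88}, and \citet{G94} is
entry-proof \citep{AMS21}, and it can be sustained in equilibrium under
regulation \citep{AMS22}. With unrestricted deviations and finitely many types,
\citet{AMS19} support it as an approximate equilibrium. Our equilibria are
exact.

Several of our ingredients are familiar. Latent contracts deter deviations in
\citet{H88}, \citet{BG04}, and \citet{AMS11,AMS14}. The resolution of
indifference is part of the equilibrium in \citet{SZ90}, and \citet{Han07}
studies competing-mechanism equilibria that do not depend on it. The sentinels'
values follow an equal-revenue distribution, a standard device in auction theory
\citep[e.g.,][]{HN17}. To bound a deviator's profit, we treat the buyer's
choices at the other sellers as part of the deviation, subtract her utility and
the rivals' revenue from total surplus, and keep only some incentive
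constraints. This accounting follows \citet{BKK26}; see also \citet{PC10}.

Finally, Theorem~\ref{thm:main} resembles the incomplete-information folk
theorem of \citet{FM86}, in that rare types support a wide range of outcomes.
The folk theorem of \citet{Y10} for competing mechanisms relies on several
agents reporting to the principals. Our game has a single agent.

\section{Model}\label{sec:model}

\subsection{Setting}

\paragraph{Environment} There are $n\ge 2$ sellers of a divisible good and one
buyer. The set $\QQ$ of feasible quantities is either $[0,\infty)$, as in a
one-sided market, or $\R$. Our results hold in both cases. The buyer privately
knows her type $i$, which belongs to a finite ordered set. The probability of
type $i$ is proportional to a weight $m_i>0$. If type $i$ buys the total
quantity $Q$ for the total payment $T$, then her payoff is $u_i(Q)-T$, where
\[
u_i(Q)=\theta_iQ-\psi(Q).
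\]
The function $\psi\colon\R\to\R$ is smooth, with $\psi(0)=0$ and $\psi''>0$. A
seller who supplies the quantity $q$ to type $i$ for the payment $t$ earns
$t-c_iq$. Both $\theta_i$ and $c_i$ are strictly increasing in $i$. An
\emph{economy} consists of $\psi$ and the parameters $(\theta_i,c_i,m_i)_i$. It
is \emph{linear-quadratic} if $\psi(Q)=Q^2/2$.

\paragraph{Contracting} A \emph{contract} is a pair $(q,t)\in\QQ\times\R$. A
\emph{menu} is a compact set of contracts that contains $(0,0)$. A \emph{bundle}
consists of one contract from each seller's menu.

\paragraph{Timing} The sellers simultaneously post menus. The buyer then selects
a bundle. By compactness, she always has an optimal bundle.

\subsection{Equilibrium}

\begin{defn}[Equilibrium]
An \emph{equilibrium} consists of a menu for each seller and a buyer strategy,
which assigns a bundle to each type and each profile of menus, such that the
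following hold.
\begin{enumerate}
\item At every profile of menus, every type selects an optimal bundle.
\item Given the buyer's strategy and the other menus, each seller's menu
maximizes its expected profit.
\end{enumerate}
\end{defn}

This is pure-strategy perfect Bayesian equilibrium. An \emph{allocation}
$(Q_i,T_i)_i$ assigns a contract to each type. It is \emph{implementable} if
\[
u_i(Q_i)-T_i\ge\max\{0,\,u_i(Q_{i'})-T_{i'}\}\qquad\text{for all }i,i'.
\]
The total trades in any equilibrium form an implementable allocation.

\subsection{Discussion}

\paragraph{Menus and tariffs} The lower envelope of a menu is a lower
semicontinuous tariff on a compact set. Our proof uses only one property of a
deviation, namely that the buyer has an optimal response to it. The results
therefore also hold if sellers post such tariffs.

\paragraph{Tie-breaking} The buyer may resolve her indifference differently at
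different profiles of menus. The breakdown theorems allow this too: they cover
every optimal strategy of the buyer. A profitable deviation must therefore be
profitable however ties are broken.

\section{Warm-up: Two types}\label{sec:warmup}

Consider a linear-quadratic economy with two sellers and two types. Let
$(\theta_1,\theta_2)=(2,5)$, $(c_1,c_2)=(1,2)$, and $m_1=m_2=1$. Seller~1 offers
the contract $(1,3/2)$ and seller~2 offers $(3,15/2)$. Type~1 is indifferent
between seller~1's contract and nothing. Type~2 gets the payoff $3$ from either
contract, and also from both together. Suppose that type~1 buys from seller~1
and type~2 buys only from seller~2. Then seller~1 earns $1/2$ and seller~2 earns
$3/2$.

Once type~2 holds seller~2's contract, she values further units exactly as
type~1 does:
\[
u_2(3+x)-u_2(3)=2x-x^2/2=u_1(x).
\]
So if seller~1 could offer only the quantities $0$ and $1$, it could not separate
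the two types. After any deviation, type~2 would be willing to copy type~1's
choice from seller~1, and the loss on type~2 would cancel the profit on type~1.
Seller~1 would then earn at most $0$, rather than $1/2$. We call this gap a
\emph{cushion}. A seller with a cushion will pass up small gains elsewhere in
the market.

Of course, these menus are not an equilibrium, because sellers can offer other
quantities. Seller~1 can lure type~2 away by selling three units for slightly
less than $15/2$. Seller~2 can use what \citet{AMS14} call pivoting: it sells
two units for slightly less than $6$ and lets type~2 buy her third unit from
seller~1, below cost. With only two types, nothing deters such deviations. With
more types, they can be deterred.

\section{Equilibrium analysis}\label{sec:main}

\subsection{Main result}

\begin{thm}[Every implementable allocation can be sustained]\label{thm:main}
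For each $n\ge2$, there is an integer $N$ with the following property. Fix a
linear-quadratic economy, an implementable allocation $(Q_i,T_i)_i$, and numbers
$\delta,\bar Q>0$. There exist a function $\psi$, with $\psi(Q)=Q^2/2$ for all
$Q\le\bar Q$, and a nonempty open set of parameters $(\theta,c,m)$ for $N$
additional types such that, for all parameters in this set, the following hold.
\begin{enumerate}
\item The additional types are higher than the original types, and their total
probability is less than $\delta$.
\item The enlarged economy has an equilibrium in which each original type $i$
trades $(Q_i,T_i)$, the additional types buy distinct positive quantities, and
every seller earns a positive expected profit.
\end{enumerate}
\end{thm}

For example, in a one-sided market where $\theta_i-c_i$ is positive and
increasing, the efficient quantities $Q_i=\theta_i-c_i$ are implementable, with
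$T_i-T_{i-1}=u_i(Q_i)-u_i(Q_{i-1})$ and $Q_0=T_0=0$. The theorem applies to this
allocation. It also applies to the monopoly allocation, and to allocations in
which the original types are served at a loss.

Apart from the bound on the probability of the additional types, the proof does
not require any original types. Omitting them gives the following.

\begin{cor}[No breakdown]\label{cor:open}
For each $n\ge2$, there exist $N$, $\psi$, and a nonempty open set of parameters
$(\theta_i,c_i,m_i)_{i=1}^N$ such that each of the resulting economies has an
equilibrium in which all types buy distinct positive quantities and every seller
earns a positive expected profit.
\end{cor}

\subsection{Proof approach: Anchors}

The first $n+1$ additional types are the anchors. They trade in $n+1$
indivisible \emph{lots} of rapidly increasing size. Seller $a$ sells lot $a$,
and seller~1 also sells lot $n+1$. Prices are set so that anchor $j$ is
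indifferent between buying the first $j$ lots and leaving out any one of them.
In equilibrium, anchor~1 buys lot~1, and each anchor $j\ge2$ buys the first $j$
lots except lot $j-1$.

Thus, seller $a$ sells its lot at a profit to anchor $a$ and avoids selling it at
a loss to anchor $a+1$. As in the warm-up, these two anchors look alike to seller
$a$, so seller $a$ has a cushion. The cushion survives any deviation in which the
anchors choose quantities close to those that seller $a$ already offers them.

\subsection{Proof approach: Sentinels}

The remaining $k$ additional types are the sentinels. Each sentinel needs a total
quantity in a narrow window just above a large number $h$. In equilibrium, she
buys a \emph{key} of size $h$ from one seller, together with small, expensive
\emph{steps} from every seller. Higher sentinels buy more steps at higher prices,
but they are rarer, so that each sentinel contributes about the same expected fee
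$\e$ to each seller.

Each seller also offers \emph{decoys}, which are cheap contracts with sizes near
$h$. No combination of a decoy with equilibrium contracts lands in the window, so
decoys are never traded. But suppose that a seller offers a new quantity $x$ at a
price that some anchor accepts. Then each sentinel can reach her ideal quantity
by combining $x$ with a rival's decoy, without buying any steps. The deviator
loses fees worth about $k\e$.

The key estimate is that, by redesigning its offers to the sentinels, a seller
can gain at most $3n\e$, \emph{however large $k$ is}. The reason is that any
quantity sold to one sentinel is worth much more to the next, who must be left a
corresponding rent. These rents telescope. We can therefore choose $\e$ so small
that this gain is less than the cushion, and then choose $k$ so large that $k\e$
exceeds everything that can be earned from the anchors.

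Finally, we make the trades of the added types so large that the cushion also
exceeds everything that can be earned from the original types. Seller~1 then
simply offers the desired allocation.

\section{Conclusion}\label{sec:conclusion}

Market breakdown is not a general consequence of nonexclusive competition with
finitely many types. The known theorems depend on their restrictions to two types
or to convex tariffs. Without these restrictions, incentive compatibility and
participation are the only constraints on trade in a linear-quadratic economy
that survive the addition of rare high types.

Two questions remain open. We have made no attempt to economize on types, and we
do not know whether three suffice. We also do not know whether breakdown is
restored if the buyer must resolve her indifference in favor of a deviating
seller.

\appendix

\section{Proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:open}}

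We measure profits using the weights $m_i$, without normalizing. The construction
uses several constants, which are chosen in the order
\[
\mu,\ \gamma,\ \sigma;\qquad L,\ h;\qquad \e,\ k,\ \eta;\qquad R;\qquad \w.
\]
Those before $R$ depend only on $n$. The number $R$ is large, and $\w>0$ is small
given $R$. The parameters of the additional types may be \emph{any} numbers
within distance less than $\w$ of the \emph{targets} specified below. This gives
the open set.

Unless stated otherwise, the constants in $O(\cdot)$ do not depend on $R$, on
$\w$, on these parameters, or on any deviation. We write $o(1)$ for a term that
vanishes uniformly as $\w\to0$ with $R$ fixed.

\paragraph{Change of units} Multiplying quantities and all $\theta_i,c_i$ by
$\w$, multiplying payments by $\w^2$, and replacing $\psi(Q)$ with
$\w^2\psi(Q/\w)$ multiplies all payoffs by $\w^2$. This preserves equilibria and
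the function $Q^2/2$. We apply this change to the original economy and work in
the new units. Let
\[
\OO=\{(0,0)\}\cup\{(\w Q_i,\w^2T_i)\}_i .
\]
Among the contracts in $\OO$ with the largest quantity, let $(\bar q,\bar t)$ be
the cheapest.

The total weight of the additional types will be bounded independently of $R$ and
$\w$. We multiply the original weights by a fixed constant so that the additional
types have probability less than $\delta$. Our function $\psi$ will equal $Q^2/2$
for $Q\le h-1$. In the original units, it then equals $Q^2/2$ for
$Q\le(h-1)/\w$, and this bound exceeds $\bar Q$ for small $\w$. For
Corollary~\ref{cor:open}, take no original types and $\OO=\{(0,0)\}$.

\paragraph{Anchors} Anchor $j\in\{1,\dots,n+1\}$ has parameters
$(\theta_j,c_j,m_j)$ with targets
\[
1+4+\dots+4^j,\qquad 1+4^{j-1},\qquad \mu^j .
\]
Define
\[
\D_1=\theta_1-1-\bar q,\qquad \D_j=\theta_j-\theta_{j-1}\ \ (j\ge2),\qquad
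\tau_j=\D_j+\D_j^2/2 .
\]
Thus, $\D_j=4^j+o(1)$. \emph{Lot} $j$ is the contract $(\D_j,\tau_j)$. Seller $a$
owns lot $a$, and seller~1 also owns lot $n+1$. Let $Y_a$ be the set of subset
sums of the numbers $4^j$ over the lots that $a$ owns. Let $Z_a$ be the set of
subset sums over the lots that $a$ does not own. Both sets contain $0$.

A \emph{base contract} of seller $a$ is the sum of any set of its lots, plus, if
$a=1$, one contract from $\OO$. In the \emph{base market}, utility is quadratic
and each seller offers exactly its base contracts. Write $[j]=\{1,\dots,j\}$.

\begin{lem}[Anchor demand]\label{lem:anchor}
For small $\w$, the optimal bundles of anchor $j$ in the base market consist of
$(\bar q,\bar t)$ together with either the lots in $[j]$ or the lots in
$[j]\setminus\{i\}$ for some $i\le j$.
\end{lem}

On path, anchor~1 buys lot~1 and each anchor $j\ge2$ buys the lots in
$[j]\setminus\{j-1\}$. All anchors buy $(\bar q,\bar t)$. Let $A_a$ be seller
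$a$'s resulting profit from the anchors.

\begin{lem}[Cushion]\label{lem:cushion}
There exist $\mu,\gamma\in(0,1/2]$ and $\sigma>0$, depending only on $n$, such
that the following hold for small $\w$ and each seller $a$. First,
$A_a\ge\sigma$. Second, suppose that in the base market, seller $a$ switches to a
menu whose quantities all lie within $2\gamma$ of $Y_a$. Then the anchors have
optimal bundles that give seller $a$ a profit of at most $A_a-\sigma$.
\end{lem}

\paragraph{Further constants} Let $p=4^n+3$. Choose $C>0$, depending only on $n$,
such that for small $\w$,
\begin{equation}\label{eq:C}
(\theta_j-c_j)Q-Q^2/2-(t-c_jy)\le C-|Q|-|y|
\end{equation}
for every anchor $j$, every $Q\in\R$, and every sum $(y,t)$ of base contracts
from distinct sellers. Let
\[
H=(n+1)C,\qquad L=\max\{4^{n+2},\,2H/\mu^{n+1}\}.
\]
Choose $h\ge2L+4$ so large that, for every anchor $j$,
\begin{equation}\label{eq:h}
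\theta_jQ-Q^2/2<\theta_jx-x^2/2-2
\quad\text{whenever } Q\ge h-2L-2\text{ and }|x|\le L .
\end{equation}
Let $\e=\sigma/(4n)$, choose an integer $k\ge(H+1)/\e$, and let
$\eta=\gamma/(nk+2)$. The number of additional types is $N=n+1+k$.

\paragraph{Sentinels} Let $J=R^{k+1}$, $v_0=0$, and $v_\ell=(1+1/k)R^\ell$ for
$\ell=1,\dots,k$. Sentinel $\ell\in\{1,\dots,k\}$ has parameters
$(\hat\theta_\ell,\hat c_\ell,\hat m_\ell)$ with targets
\[
(J+v_\ell)/\eta,\qquad 4^n+1+\ell/k,\qquad \e R^{-\ell}.
\]
For large $R$ and small $\w$, both $\theta$ and $c$ increase strictly from the
original types through the anchors to the sentinels, and all costs are below $p$.

Call $s=(Q-h)/\eta$ the \emph{position} of the quantity $Q$. Define the convex
function
\[
\chi_0(s)=Js_++\sum_{\ell=1}^k(v_\ell-v_{\ell-1})(s-n\ell)_++J(s-nk)_+ .
\]
Convolve the map $Q\mapsto\chi_0((Q-h)/\eta)$ with a smooth probability density
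that has sufficiently small support around $0$. The result is a smooth, convex,
nonnegative function $\chi$ that vanishes for $Q\le h-1$ and differs from this
map by at most $1$. Set
\[
\psi(Q)=Q^2/2+\chi(Q).
\]

Let $w_\ell(s)=(J+v_\ell)s-\chi_0(s)$. This function is concave, with
$w_\ell(0)=0$. Its slope is $J+v_\ell$ for $s<0$, it is $v_\ell-v_{d-1}$ on
$(n(d-1),nd)$ for $d=1,\dots,k$, and it is at most $-J$ for $s>nk$. Hence,
$w_\ell$ is maximized at $n\ell$, and
\begin{align}
w_\ell(s)&\le v_\ell\min\{s,n\ell\}&&\text{for all }s,\label{eq:w1}\\
w_\ell(s)&=v_\ell s-O(R^{\ell-1})&&\text{for }s\in[0,n\ell],\label{eq:w2}\\
w_\ell(s)&\le nkv_k-J&&\text{for }s\notin(-1,nk+1).\label{eq:w3}
\end{align}
Write $\hat u_\ell$ for sentinel $\ell$'s utility function. Apart from an error
of at most $2$, the difference $\hat u_\ell(Q)-\hat u_\ell(h)-w_\ell(s)$ equals
$-(Q^2-h^2)/2$ plus a multiple of $Q-h$ with coefficient at most $\w$ in absolute
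value. Therefore,
\begin{align}
\hat u_\ell(Q)-\hat u_\ell(h)&=w_\ell(s)+O(1)&&\text{for }|Q-h|\le2,\label{eq:u1}\\
\hat u_\ell(Q)-\hat u_\ell(h)+p|Q|&\le w_\ell(s)+O(1)&&\text{for all }Q.\label{eq:u2}
\end{align}
We normalize sentinel $\ell$'s payoff by subtracting $\hat u_\ell(h)$.

\paragraph{Menus} Seller $a$'s \emph{blocks} are its base contracts, the
\emph{key} $(h,ph)$, and the \emph{decoys}
\[
\bigl(h-x,\;p(h-x)\bigr)\qquad\text{for all $x$ with }|x|\le L+1\text{ and }
\dist(x,Z_a)\ge\gamma .
\]
Keys and decoys are called \emph{large} blocks. Buying $d$ \emph{steps} means
buying the quantity $d\eta$ for $P_d=R+\dots+R^d$, where $P_0=0$. Seller $a$'s
menu consists of all sums of one of its blocks and $d\in\{0,\dots,k\}$ steps.
This set is compact and contains $(0,0)$. Apart from those in $\OO$, all
quantities are nonnegative.

The next four lemmas hold for large $R$ and small $\w$. In each, a
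\emph{deviator} is a seller who posts an arbitrary menu while the others post the
menus above.

\begin{lem}[Original types and anchors]\label{lem:low}\leavevmode
\begin{enumerate}
\item On path, it is optimal for each original type $i$ to trade
$(\w Q_i,\w^2T_i)$. The on-path profit from the original types is $o(1)$, and a
deviator's profit from them is at most $o(1)$.
\item On path, the anchors' optimal bundles are those of the base market. An
anchor who takes a quantity $x$ with $|x|\le L$ from a deviator optimally buys
only base contracts from the other sellers, and her total quantity is then at
most $h-1$.
\item If an anchor's optimal bundle includes the quantity $x$ from a deviator,
then the deviator's profit from her, before weighting, is at most $C-|x|$.
\end{enumerate}
\end{lem}

\begin{lem}[Sentinel demand]\label{lem:sentinel}
On path, every optimal bundle of sentinel $\ell$ contains one key, no other large
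block, no lot, and exactly $\ell$ steps from each seller.
\end{lem}

\begin{lem}[Sentinel profit bound]\label{lem:bound}
Whichever optimal bundles the sentinels select, a deviator's profit from them is
at most $(k+3n)\e$.
\end{lem}

\begin{lem}[Decoys]\label{lem:decoy}
Suppose that deviator $a$ offers a contract $(x,t)$ with $|x|\le L$,
$\dist(x,Y_a)>2\gamma$, and $t\le C+pL$. Whichever optimal bundles the sentinels
select, the deviator's profit from them is at most $O(1/R)$.
\end{lem}

\paragraph{Buyer strategy} On path, the original types and the anchors choose as
specified above, and each sentinel chooses any optimal bundle. After a unilateral
deviation, each type chooses, among her optimal bundles, one that minimizes the
deviator's profit. Such a bundle exists by compactness. At all other profiles,
she chooses any optimal bundle.

By Lemmas~\ref{lem:anchor}, \ref{lem:low}, and~\ref{lem:sentinel}, this strategy
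is optimal. On path, the additional types buy distinct positive quantities. Each
seller earns at least $R^\ell-O(1)$ from sentinel $\ell$ before weighting. Hence,
seller $a$'s on-path profit satisfies
\begin{equation}\label{eq:onpath}
\Pi_a\ge A_a+k\e-O(1/R)-o(1),
\end{equation}
which is positive.

\paragraph{Seller best response} Suppose that seller $a$ deviates. Given the
buyer's strategy, it suffices to exhibit \emph{one} selection of optimal bundles
under which seller $a$ earns less than $\Pi_a$. Start from any selection, and let
$x_j$ be the quantity that anchor $j$ takes from seller $a$. The original types
contribute at most $o(1)$. For small $\w$, the anchors' weights lie in
$[\mu^{n+1}/2,1]$. There are three cases.

\emph{Case 1: $|x_j|>L$ for some $j$.} By Lemma~\ref{lem:low}, the anchors
contribute at most $H-\mu^{n+1}L/2\le0\le A_a-\sigma$. By Lemma~\ref{lem:bound}
and $\sigma=4n\e$, total profit is at most
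\begin{equation}\label{eq:dev}
A_a-\sigma+(k+3n)\e+o(1)=A_a+k\e-n\e+o(1).
\end{equation}

\emph{Case 2: $|x_j|\le L$ for all $j$, and $\dist(x_j,Y_a)>2\gamma$ for some
$j$.} By Lemma~\ref{lem:low}, the anchors contribute at most $H$, and the price
of $x_j$ is at most $C+pL$. By Lemma~\ref{lem:decoy}, total profit is at most
$H+O(1/R)+o(1)$. Recall that $H\le k\e-1$.

\emph{Case 3: $\dist(x_j,Y_a)\le2\gamma$ for all $j$.} Consider the submenu
consisting of $(0,0)$ and the contracts that the anchors take from seller $a$.
Each anchor attains her maximal payoff using this submenu. By
Lemma~\ref{lem:low}, her optimal bundles in the base market with this submenu are
therefore optimal in the actual market. By Lemma~\ref{lem:cushion}, we can
reselect the anchors' bundles so that they contribute at most $A_a-\sigma$. By
Lemma~\ref{lem:bound}, the bound \eqref{eq:dev} applies again.

In each case, for large $R$ and small $\w$, the deviation earns strictly less
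than the right side of \eqref{eq:onpath}. This completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:anchor}}

Anchor $j$'s marginal utility at the quantity $\bar q+\D_1+\dots+\D_j$ equals
$1$. Suppose that she buys $(\bar q,\bar t)$ and a set $S$ of lots. Let
$\alpha=\sum_{i\in[j]\setminus S}\D_i$ and $\beta=\sum_{i\in S\setminus[j]}\D_i$.
Relative to $S=[j]$, her utility falls by $(\alpha-\beta)+(\alpha-\beta)^2/2$.
Accounting for prices, her payoff changes by
\begin{equation}\label{eq:Gamma}
\Gamma_j(S)=\frac12\Bigl[\sum_{i\in[j]\setminus S}\D_i^2
-\sum_{i\in S\setminus[j]}\D_i^2-(\alpha-\beta)^2\Bigr].
\end{equation}

If $S\subseteq[j]$, then $\Gamma_j(S)\le0$, with equality if and only if $S$
omits at most one lot of $[j]$. For such $S$, the contract $(\bar q,\bar t)$ is
her unique best choice from $\OO$. Indeed, her marginal utility is at least $1$
over the relevant range, whereas moving to $(\bar q,\bar t)$ from a smaller
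contract in $\OO$ costs $o(1)$ per unit.

Now suppose that $S$ contains a lot $i>j$. At the target sizes, we have
$\alpha\le\D_i/3$ and $\beta\ge\D_i$, so
\begin{equation}\label{eq:overshoot}
\Gamma_j(S)\le\frac12\Bigl[\frac19-1-\frac49\Bigr]\D_i^2=-\frac23\D_i^2 .
\end{equation}
For small $\w$, such a set is therefore strictly suboptimal, whichever contract
from $\OO$ accompanies it. \qed

\subsection{Proof of Lemma~\ref{lem:cushion}}

Fix a seller $a$. Let $z_j(x)$ be the maximum of $u_j(x+y)-t$ over all sums
$(y,t)$ of base contracts from the other sellers. Anchor $j$ can always select
$(0,0)$ from seller $a$. So if she takes the quantity $x$ from seller $a$, the
seller's profit from her is at most
\[
\pi_j(x)=z_j(x)-z_j(0)-c_jx .
\]
This function is jointly continuous in $x$, $\w$, and the parameters, including
at $\w=0$.

\paragraph{Profits at the targets} Set $\w=0$, so that $\OO=\{(0,0)\}$ and
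$\D_i=4^i$. Let $U_j$ be anchor $j$'s maximal payoff in the base market. For
$j\le a+1$, the set $[j]\setminus\{a\}$ is optimal and contains no lot of seller
$a$; for $a=1$, this uses $n+1\ge3$. Hence, $z_j(0)=U_j$.

For $j\in\{a,a+1\}$, the set $[j]$ is also optimal, so $z_j(\D_a)-\tau_a=U_j$.
Therefore,
\begin{equation}\label{eq:pair}
\pi_a(\D_a)=\tau_a-c_a\D_a=\D_a^2/4,\qquad
\pi_{a+1}(\D_a)=\tau_a-c_{a+1}\D_a=-\D_a^2/2 .
\end{equation}

Next, let $j\le a+1$, and let $x$ be the total size of a set $B$ of seller $a$'s
lots whose largest element $i$ exceeds $j$. The only other lot that $B$ can
contain is lot~1. Since $c_j\ge1$, the price of $B$ minus $c_jx$ is at most
$\D_i^2/2+8$. By \eqref{eq:overshoot} and $i\ge2$,
\begin{equation}\label{eq:big}
\pi_j(x)\le \D_i^2/2+8-\tfrac23\D_i^2\le-8 .
\end{equation}
For $j=a+1$, this situation arises only if $a=1$, in which case
$-8=-\D_a^2/2$.

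Together with $\pi_j(0)=0$, the bounds \eqref{eq:pair} and \eqref{eq:big} show
that on $Y_a$:
\begin{itemize}
\item $\pi_j\le0$ for all $j<a$;
\item $\pi_a\le0$, except that $\pi_a(\D_a)=\D_a^2/4$;
\item $\pi_{a+1}\le-\D_a^2/2$, except that $\pi_{a+1}(0)=0$.
\end{itemize}

\paragraph{Anchors $a$ and $a+1$ cannot be separated} Lot $a+1$ belongs to a
rival of seller $a$, who allows it to be added to any of its other base
contracts. Since $\theta_{a+1}=\theta_a+\D_{a+1}$, we have the exact identity
\begin{equation}\label{eq:translate}
u_{a+1}(Q+\D_{a+1})-\tau_{a+1}=u_a(Q)+K,\qquad
K=u_{a+1}(\D_{a+1})-\tau_{a+1}.
\end{equation}

Let $\w=0$ and apply Lemma~\ref{lem:anchor}. At $x=0$, anchor $a+1$'s unique best
set of rival lots is $[a+1]\setminus\{a\}$, which contains lot $a+1$. At $x=4^a$,
every best set of rival lots for anchor $a$ is contained in $[a]$, and so omits
lot $a+1$. There are finitely many sets of lots. Hence, for small $\gamma$ and
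$\w$, anchor $a+1$ still uses lot $a+1$ when $|x|\le2\gamma$, and anchor $a$ still
omits it when $|x-4^a|\le2\gamma$. By \eqref{eq:translate},
\[
z_{a+1}(x)\le z_a(x)+K\ \text{ if }|x|\le2\gamma,\qquad
z_{a+1}(x)\ge z_a(x)+K\ \text{ if }|x-4^a|\le2\gamma .
\]

Suppose that anchor $a$ optimally takes $(x,t)$ from seller $a$, with
$|x-4^a|\le2\gamma$, while anchor $a+1$ optimally takes $(x',t')$, with
$|x'|\le2\gamma$. Then
\[
z_{a+1}(x)-t\ge z_a(x)-t+K\ge z_a(x')-t'+K\ge z_{a+1}(x')-t' .
\]
So $(x,t)$ is also optimal for anchor $a+1$. We can therefore select optimal
bundles so that whenever anchor $a$'s quantity is within $2\gamma$ of $4^a$,
anchor $(a+1)$'s quantity is not within $2\gamma$ of $0$.

\paragraph{Comparing profits} Let $\kappa$ be a constant, depending only on $n$,
that bounds the absolute values of $\pi_j$ within distance $1$ of $Y_a$ and of
the on-path profit from each anchor. Write $\D=4^a$ and take $\mu\le1/2$, so that
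$\mu^a\D^2/4\ge\mu^{a+1}\D^2/2$. Under the selection above, seller $a$'s profit
after the deviation is at most
\[
\mu^a\D^2/4-\mu^{a+1}\D^2/2+n\kappa\mu^{a+2}+\rho ,
\]
where the third term accounts for the anchors $j\ge a+2$, and $\rho\to0$ as
$(\gamma,\w)\to0$. On path, among the anchors $j\le a+1$, only anchor $a$ buys a
lot from seller $a$. Hence,
\[
A_a\ge\mu^a\D^2/4-n\kappa\mu^{a+2}-\rho .
\]
Choose $\mu\le1/2$ with $n\kappa\mu\le2$, let $\sigma=\mu^{n+1}$, and choose
$\gamma$ so that $\rho\le\sigma$ for all sellers and all small $\w$. Since
$\D\ge4$, the deviation profit falls short of $A_a$ by at least
$8\mu^{a+1}-4\mu^{a+1}-2\sigma\ge\sigma$. Also,
$A_a\ge4\mu^a-2\mu^{a+1}-\sigma\ge\sigma$. \qed

\subsection{Proof of Lemma~\ref{lem:low}}

Suppose that a type with utility function $u$ and cost $c$ takes the quantity $x$
from a deviator and the total contract $(y,t')$ from the other sellers. Let
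$Q=x+y$, and let $V$ be her payoff. The deviator's profit from her equals
\begin{equation}\label{eq:account}
[u(Q)-cQ]-V-[t'-cy].
\end{equation}
Recall that $\psi(Q)\ge Q^2/2$, and that $V\ge0$ at any optimal bundle.

\paragraph{Part 1} Lots, large blocks, and steps all have positive sizes and unit
prices above $1$. For small $\w$, an original type's marginal utility is below
$1$ at every quantity that she can obtain on path. So she buys only from $\OO$,
and her own contract is optimal by implementability. The resulting profit is
$o(1)$. After a deviation, the first bracket in \eqref{eq:account} is at most
$o(1)$. The last bracket is at least $-o(1)$, because only contracts in $\OO$ can
be priced below her cost.

\paragraph{Part 2} Suppose that the anchor takes $x$ from a deviator, with
$|x|\le L$. For the on-path claim, set $x=0$ and count all $n$ sellers as the
other sellers. If she buys a large block, then $Q\ge h-2L-2$, and she pays the
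other sellers at least $-1$. By \eqref{eq:h}, she does strictly better by buying
nothing from them.

If she buys any steps, then dropping all of them saves at least $R$. It reduces
her quantity by at most $nk\eta\le1$, and hence reduces her utility by at most
$\theta_j+L+1$, which is less than $R$. So she buys only base contracts. Her
total quantity is then at most $L+4^{n+2}\le h-1$.

\paragraph{Part 3} For $R\ge p$, large blocks and steps have unit prices of at
least $p\ge c_j+1$. Write $y=y_0+y_1$, where $y_0$ comes from base contracts and
$y_1\ge0$ comes from large blocks and steps. By \eqref{eq:C} and
\eqref{eq:account}, the deviator's profit is at most
$C-|Q|-|y_0|-y_1\le C-|x|$. \qed

\subsection{Proof of Lemma~\ref{lem:sentinel}}

Call a bundle \emph{regular} if it contains one key, no other large block, and no
lot. Let $b$ be the total size of the blocks in a bundle that is not regular.
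There are four possibilities.
\begin{itemize}
\item There is no large block. Then $b\le4^{n+2}\le h-1$.
\item There are at least two large blocks. Then $b\ge2(h-L-1)-1\ge h+1$.
\item The only large block is a key, and there is a lot. Then $b\ge h+3$.
\item The only large block is a decoy of some seller $r$, of size $h-x$. The
other blocks come from the other sellers, so $b=h-x+z+o(1)$ for some $z\in Z_r$.
Then $|b-h|\ge\gamma-o(1)$.
\end{itemize}
Since $\gamma=(nk+2)\eta$, we have $|b-h|\ge(nk+1)\eta$ in each case. Steps add
between $0$ and $nk\eta$ to the quantity, so the position of the bundle lies
outside $(-1,nk+1)$. By \eqref{eq:w3} and \eqref{eq:u2}, the normalized payoff is
at most $nkv_k-R^{k+1}+O(1)$. For large $R$, this is worse than buying a key
alone, which gives $-ph$.

Now consider a regular bundle with $d_r$ steps from each seller $r$. Its position
is $\sum_rd_r+o(1)$, so by \eqref{eq:u1} the normalized payoff is
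\[
w_\ell\Bigl(\sum_rd_r\Bigr)-\sum_rP_{d_r}+O(1).
\]
If some $d_r$ exceeds $\ell$, then by \eqref{eq:w1} this is at most
$n\ell v_\ell-R^{\ell+1}+O(1)$, which is again worse than a key alone. Otherwise,
by \eqref{eq:w2}, it equals
\[
R^\ell\Bigl[(1+1/k)\sum_rd_r-\#\{r:d_r=\ell\}\Bigr]+O(R^{\ell-1}).
\]
Raising any $d_r<\ell$ by one raises the bracket by at least $1/k$. So for large
$R$, every optimal bundle has $d_r=\ell$ for all $r$. \qed

\subsection{Proof of Lemma~\ref{lem:bound}}

Fix a deviation and an optimal bundle for each sentinel. For sentinel $\ell$, let
$V_\ell$ be her normalized payoff, $s_\ell$ her position, and $\hat\pi_\ell$ the
deviator's profit from her, before weighting. Let $d_{\ell r}$ be the number of
steps that she buys from rival $r$. Define
\[
\xi_\ell=s_\ell-\sum_rd_{\ell r},\qquad
\zeta_\ell=\min\{\max\{\xi_\ell,0\},\,\ell+n-1\},\qquad\zeta_0=0 .
\]
Thus, $\xi_\ell$ is the position that she would reach without the rivals' steps.
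We bound $\hat\pi_\ell+V_\ell$ from above in terms of $\zeta_\ell$, and we bound
$V_\ell$ from below in terms of $\zeta_{\ell-1}$.

\paragraph{Upper bound} The rivals' large blocks are priced above cost, while
their base contracts and the cost of their steps are bounded. By
\eqref{eq:account} and \eqref{eq:u2},
\begin{equation}\label{eq:joint}
\hat\pi_\ell+V_\ell\le w_\ell(s_\ell)-\sum_rP_{d_{\ell r}}+O(1).
\end{equation}
We claim that
\begin{equation}\label{eq:upper}
\hat\pi_\ell+V_\ell\le v_\ell\bigl[\zeta_\ell+(n-1)(\ell-1)\bigr]
+(n-1)R^\ell/k+O(1).
\end{equation}
If some $d_{\ell r}$ exceeds $\ell$, then
$w_\ell(s_\ell)-\sum_rP_{d_{\ell r}}\le n\ell v_\ell-R^{\ell+1}<0$, and the claim
follows.

Otherwise, let $e\le n-1$ be the number of rivals with $d_{\ell r}=\ell$. Then
$\sum_rP_{d_{\ell r}}\ge eR^\ell$ and $s_\ell\le\xi_\ell+(n-1)(\ell-1)+e$. Since
$n\ell=(\ell+n-1)+(n-1)(\ell-1)$, we get
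\[
\min\{s_\ell,n\ell\}\le\zeta_\ell+(n-1)(\ell-1)+e .
\]
The claim now follows from \eqref{eq:w1} and $v_\ell-R^\ell=R^\ell/k$.

\paragraph{Lower bound} We claim that for every $\ell$,
\begin{equation}\label{eq:lower}
V_\ell\ge v_\ell\bigl[\zeta_{\ell-1}+(n-1)(\ell-1)\bigr]-O(R^{\ell-1}).
\end{equation}
Every sentinel can buy a rival's key alone, so $V_\ell\ge-ph$. This proves the
claim for $\ell=1$. We now prove it for sentinel $\ell+1$, where $1\le\ell<k$.

Let $F$ be sentinel $\ell$'s total payment for the deviator's contract and the
rivals' blocks. By \eqref{eq:w1}, \eqref{eq:u2}, and $V_\ell\ge-ph$, we have
$F\le O(R^\ell)$. Sentinel $\ell+1$ can take the same contract and the same
blocks, together with at most $\ell$ steps from each rival. If this puts her at a
position $s\in[0,n(\ell+1)]$, then \eqref{eq:w2} and \eqref{eq:u1} give
\begin{equation}\label{eq:mimic}
V_{\ell+1}\ge w_{\ell+1}(s)-F-(n-1)P_\ell-O(1)\ge v_{\ell+1}s-O(R^\ell).
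\end{equation}
Let $s^\ast=n\ell+n-1$. There are four cases.
\begin{itemize}
\item Suppose $\xi_\ell\le0$, so that $\zeta_\ell=0$. Sentinel $\ell+1$ can
ignore the deviator and buy a rival's key and $\ell$ steps from each rival. This
gives her $v_{\ell+1}(n-1)\ell-O(R^\ell)$.
\item Suppose $0<\xi_\ell\le\ell+n-1$. With $\ell$ steps from each rival, she
reaches the position $\zeta_\ell+(n-1)\ell\le s^\ast$. Apply \eqref{eq:mimic}.
\item Suppose $\ell+n-1<\xi_\ell\le s^\ast$, so that
$\zeta_\ell+(n-1)\ell=s^\ast$. With $\lceil s^\ast-\xi_\ell\rceil\le(n-1)\ell$
steps in total, she reaches a position in $[s^\ast,s^\ast+1)$. Apply
\eqref{eq:mimic}.
\item Suppose $\xi_\ell>s^\ast$. Again $\zeta_\ell+(n-1)\ell=s^\ast$. She can copy
sentinel $\ell$'s entire bundle. Since $s_\ell\ge s^\ast$,
\[
V_{\ell+1}\ge V_\ell+(\hat\theta_{\ell+1}-\hat\theta_\ell)\,\eta s_\ell
\ge v_{\ell+1}s^\ast-O(R^\ell).
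\]
\end{itemize}
This proves \eqref{eq:lower}.

\paragraph{Summing} Subtract \eqref{eq:lower} from \eqref{eq:upper} to get
\[
\hat\pi_\ell\le R^\ell\bigl[(1+1/k)(\zeta_\ell-\zeta_{\ell-1})+(n-1)/k+O(1/R)\bigr].
\]
The bracket is bounded, and $\hat m_\ell R^\ell=\e+o(1)$. So the sum telescopes:
\begin{align*}
\sum_{\ell=1}^k\hat m_\ell\hat\pi_\ell
&\le\e\bigl[(1+1/k)\zeta_k+n-1\bigr]+O(1/R)+o(1)\\
&\le\e(k+3n-2)+O(1/R)+o(1),
\end{align*}
where we have used $\zeta_k\le k+n-1$. For large $R$ and small $\w$, this is at
most $(k+3n)\e$. \qed

\subsection{Proof of Lemma~\ref{lem:decoy}}

First, we find a rival $r\ne a$ with $\dist(x,Z_r)\ge2\gamma$. Distinct subsets
of $\{4,\dots,4^{n+1}\}$ have sums that differ by at least $4$. If $x$ is not
within $2\gamma$ of any such sum, then any rival will do. Otherwise, $x$ is within
$2\gamma$ of the sum over a unique set $S$ of lots. Since $\dist(x,Y_a)>2\gamma$,
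the set $S$ contains a lot of some rival $r$. The sum over $S$ is then not in
$Z_r$, so $\dist(x,Z_r)\ge4-2\gamma\ge2\gamma$.

Fix a sentinel $\ell$, and let $x'=x-n\ell\eta$. Since $n\ell\eta\le\gamma$, we
have $|x'|\le L+1$ and $\dist(x',Z_r)\ge\gamma$. So rival $r$ offers a decoy of
size $h-x'$. Combining this decoy with $(x,t)$ puts sentinel $\ell$ at the
position $n\ell$, for a total payment of at most $C+pL+p(h+L+1)$. By
\eqref{eq:u1},
\[
V_\ell\ge w_\ell(n\ell)-O(1).
\]
Since $w_\ell$ is maximized at $n\ell$, inequality \eqref{eq:joint} gives
$\hat\pi_\ell\le O(1)$. For small $\w$, the sentinels' total weight is $O(1/R)$,
and the result follows. \qed

\begin{thebibliography}{99}

\bibitem[Ales and Maziero(2009)]{AM09}
Ales, L. and P. Maziero (2009): ``Adverse Selection and Non-exclusive
Contracts,'' Society for Economic Dynamics Meeting Paper 854.

\bibitem[Attar et~al.(2011)]{AMS11}
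Attar, A., T. Mariotti, and F. Salani\'e (2011): ``Nonexclusive Competition in
the Market for Lemons,'' \emph{Econometrica}, 79, 1869--1918.

\bibitem[Attar et~al.(2014)]{AMS14}
Attar, A., T. Mariotti, and F. Salani\'e (2014): ``Nonexclusive Competition under
Adverse Selection,'' \emph{Theoretical Economics}, 9, 1--40.

\bibitem[Attar et~al.(2019)]{AMS19}
Attar, A., T. Mariotti, and F. Salani\'e (2019): ``On Competitive Nonlinear
Pricing,'' \emph{Theoretical Economics}, 14, 297--343.

\bibitem[Attar et~al.(2021)]{AMS21}
Attar, A., T. Mariotti, and F. Salani\'e (2021): ``Entry-Proofness and
Discriminatory Pricing under Adverse Selection,'' \emph{American Economic
Review}, 111, 2623--2659.

\bibitem[Attar et~al.(2022)]{AMS22}
Attar, A., T. Mariotti, and F. Salani\'e (2022): ``Regulating Insurance Markets:
Multiple Contracting and Adverse Selection,'' \emph{International Economic
Review}, 63, 981--1020.

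\bibitem[Attar et~al.(2026)]{AMS26}
Attar, A., T. Mariotti, and F. Salani\'e (2026): ``Competitive Nonlinear Pricing
under Adverse Selection,'' in \emph{Advances in Economics and Econometrics:
Twelfth World Congress}, Cambridge University Press, 3--46.

\bibitem[Back and Baruch(2013)]{BB13}
Back, K. and S. Baruch (2013): ``Strategic Liquidity Provision in Limit Order
Markets,'' \emph{Econometrica}, 81, 363--392.

\bibitem[Ball et~al.(2026)]{BKK26}
Ball, I., D. Kattwinkel, and J. Knoepfle (2026): ``Competitive Sequential
Screening,'' arXiv preprint.

\bibitem[Biais et~al.(2000)]{BMR00}
Biais, B., D. Martimort, and J.-C. Rochet (2000): ``Competing Mechanisms in a
Common Value Environment,'' \emph{Econometrica}, 68, 799--837.

\bibitem[Biais et~al.(2013)]{BMR13}
Biais, B., D. Martimort, and J.-C. Rochet (2013): ``Corrigendum to `Competing
Mechanisms in a Common Value Environment','' \emph{Econometrica}, 81, 393--406.

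\bibitem[Bisin and Guaitoli(2004)]{BG04}
Bisin, A. and D. Guaitoli (2004): ``Moral Hazard and Nonexclusive Contracts,''
\emph{RAND Journal of Economics}, 35, 306--328.

\bibitem[Fudenberg and Maskin(1986)]{FM86}
Fudenberg, D. and E. Maskin (1986): ``The Folk Theorem in Repeated Games with
Discounting or with Incomplete Information,'' \emph{Econometrica}, 54, 533--554.

\bibitem[Glosten(1994)]{G94}
Glosten, L. R. (1994): ``Is the Electronic Open Limit Order Book Inevitable?''
\emph{Journal of Finance}, 49, 1127--1161.

\bibitem[Han(2007)]{Han07}
Han, S. (2007): ``Strongly Robust Equilibrium and Competing-Mechanism Games,''
\emph{Journal of Economic Theory}, 137, 610--626.

\bibitem[Hart and Nisan(2017)]{HN17}
Hart, S. and N. Nisan (2017): ``Approximate Revenue Maximization with Multiple
Items,'' \emph{Journal of Economic Theory}, 172, 313--347.

\bibitem[Hellwig(1988)]{H88}
Hellwig, M. F. (1988): ``A Note on the Specification of Interfirm Communication
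in Insurance Markets with Adverse Selection,'' \emph{Journal of Economic Theory},
46, 154--163.

\bibitem[Jaynes(1978)]{J78}
Jaynes, G. D. (1978): ``Equilibria in Monopolistically Competitive Insurance
Markets,'' \emph{Journal of Economic Theory}, 19, 394--422.

\bibitem[Pavan and Calzolari(2010)]{PC10}
Pavan, A. and G. Calzolari (2010): ``Truthful Revelation Mechanisms for
Simultaneous Common Agency Games,'' \emph{American Economic Journal:
Microeconomics}, 2, 132--190.

\bibitem[Simon and Zame(1990)]{SZ90}
Simon, L. K. and W. R. Zame (1990): ``Discontinuous Games and Endogenous Sharing
Rules,'' \emph{Econometrica}, 58, 861--872.

\bibitem[Yamashita(2010)]{Y10}
Yamashita, T. (2010): ``Mechanism Games with Multiple Principals and Three or
More Agents,'' \emph{Econometrica}, 78, 791--801.

\end{thebibliography}

\end{document}
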